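\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bqo}{\mathsf{BQO}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\mba}{\mathsf{MBA}}
\newcommand{\N}{\mathbb N}
\newcommand{\tl}{\vartriangleleft}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\kb}{\mathrm{KB}}

\title[Blocks, barriers and minimal bad arrays]{Blocks, barriers and minimal bad arrays\\ over a weak base theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Better quasi orders can be defined with barriers or with blocks. Cholak, Marcone and Solomon proved the two definitions equivalent in $\mathsf{WKL}_0$, and Marcone has asked whether this equivalence implies weak K\H{o}nig's lemma. We show that it does not, as it is provable in $\mathsf{RCA}_0$. In contrast, the two known ways to turn a block into a barrier reverse to $\mathsf{WKL}_0$ and to $\mathsf{ATR}_0$. We also show that $\mathsf{RCA}_0$ proves closure of better quasi orders under the Smyth power set, while closure under the Hoare power set is equivalent to $\mathsf{ACA}_0$. Finally, we prove that the minimal bad array lemma is equivalent to $\Pi^1_2$-comprehension over $\mathsf{RCA}_0$, which was known over $\mathsf{ATR}_0$.
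\end{abstract}

\keywords{Better quasi order, reverse mathematics, block, barrier, minimal bad array}

\maketitle

\section{Introduction}\label{sect:intro}

Better quasi orders were introduced by C.~Nash-Williams~\cite{nw-trees,nw-sequences} as a strengthening of well quasi orders that survives infinitary constructions. Their best known application is R.~Laver's proof~\cite{laver} of Fra\"iss\'e's conjecture. The notion has two standard definitions. To state them, we identify subsets of~$\N$ with their increasing enumerations and write $X^-$ for $X$ without its least element. A \emph{block} is a set $B$ of finite subsets of $\N$ such that the base $\bigcup B$ is infinite and each infinite $X\subseteq\bigcup B$ has exactly one initial segment in~$B$. We denote this segment by~$B(X)$. A block is a \emph{barrier} if none of its elements is a proper subset of another. For $s,t\in B$ we write $s\tl t$ if there is an $X$ with $s=B(X)$ and $t=B(X^-)$. A map $f:B\to Q$ into a quasi order is \emph{bad} if $s\tl t$ always entails $f(s)\not\leq f(t)$. One says that $Q$ is a better quasi order ($\bqo$) if no map from a barrier into $Q$ is bad. If the same holds for all blocks, we say that $Q$ is \emph{block-$\bqo$}.

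In ordinary mathematics the difference is immaterial, since the clopen Ramsey theorem shows that every block contains a barrier. In reverse mathematics (see~\cite{simpson-book} for background), that argument needs the strong theory~$\atr$. A second argument, found by P.~Cholak, A.~Marcone and R.~Solomon~\cite{cms}, lengthens the elements of a block until they form a barrier. It shows in $\wkl$ that every $\bqo$ is block-$\bqo$. Marcone has asked whether this last statement is equivalent to $\wkl$ over the base theory~$\rca$ (Question~3.7 of~\cite{marcone-new}). In the absence of an answer, work over $\rca$ has had to keep the two notions apart (see~\cite{freund,fmps}).

We answer Marcone's question in the negative: $\rca$ proves that every $\bqo$ is block-$\bqo$ (Theorem~\ref{thm:main}). Neither of the earlier arguments can be adapted to show this, because the lemmas on which they rest are equivalent to $\wkl$ and to $\atr$, respectively (Theorems~\ref{thm:wkl} and~\ref{thm:atr}).

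We then determine the strength of two further parts of the basic theory. The first concerns the Hoare and Smyth orders on the power set of a $\bqo$. Marcone~\cite{marcone-old} has shown in $\aca$ that both are $\bqo$. To our knowledge, no reversal and no proof in a weaker theory has been given. It turns out that the result on the Smyth order is provable in~$\rca$, while the one on the Hoare order is equivalent to $\aca$ (Theorems~\ref{thm:smyth} and~\ref{thm:hoare}). The second concerns the minimal bad array lemma. A.~Freund, F.~Pakhomov and G.~Sold\`a~\cite{fps} proved that it is equivalent to $\Pi^1_2$-comprehension over~$\atr$. Together with Marcone, they showed that one variant of the lemma becomes weak when the base theory is lowered, and they obtained $\aca$ as a lower bound for the full lemma over~$\rca$~\cite{fmps}. We close the remaining gap by proving the equivalence with $\Pi^1_2$-comprehension over~$\rca$ (Corollary~\ref{cor:mba}).

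Our two provability results come from the fact that the hypothesis `$Q$ is $\bqo$' can itself supply strong axioms. Freund~\cite{freund} has shown that arithmetical comprehension holds if the antichain with three elements is $\bqo$, by means of two incomparable copies of the ordinals among the sets over three urelements. In~\cite{fmps} this was extended to the order $1\oplus 2$, and the orders that avoid both obstructions were identified as linear sums of very small antichains. So a given $\bqo$ is either simple enough to be treated by hand, or its existence makes the classical proofs available. A case distinction of this type was applied to minimal bad arrays in~\cite{fmps}. Given these results, the answer to Marcone's question is short. The reversals in Sections~\ref{sect:blocks} to~\ref{sect:mba} rely on separate constructions.

\section{The two definitions coincide}\label{sect:main}

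In this section we isolate a class of quasi orders for which $\rca$ can handle blocks directly. We then show that any $\bqo$ outside of this class yields arithmetical comprehension.

The base of a block can be formed in~$\rca$, and one may assume that it is equal to~$\N$ (see Lemma~3.2 of~\cite{marcone-new}). We write $X^{-i}$ for $X$ without its $i$ least elements. For an element $s$ of a block~$B$, the set
\begin{equation*}
B/s:=\{t\in B\,|\,\max(s)<\min(t)\}
\end{equation*}
is again a block. Part~(b) of the following is Marcone's result that the antichain with two elements is block-$\bqo$ (see Theorem~3.10 of~\cite{marcone-new}).

\begin{lemma}[$\rca$]\label{lem:chains}
The following holds for any block~$B$:
\begin{enumerate}[label=(\alph*)]
\item For $s\in B$ and $t\in B/s$ there is a finite chain $s=r_0\tl\ldots\tl r_n=t$ in~$B$.
\item No $c:B\to\{0,1\}$ satisfies $c(s)\neq c(t)$ for all $s\tl t$.
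\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $X$ consist of $s\cup t$ and all larger elements of the base. Put $r_i=B(X^{-i})$ for $i\leq n=|s|$. For~(b), pick $s,t\in B$ and $m\in\bigcup B$ with $\max(s)<m<\min(t)$. The sets $X$ and $X\cup\{m\}$ yield chains from $s$ to $t$ with $|s|$ and $|s|+1$ steps. If $c$ changed its value in each step, we would get both $c(s)=c(t)$ and $c(s)\neq c(t)$.
\end{proof}

As usual, elements of a quasi order are called equivalent if we have $p\leq q\leq p$, and $p<q$ abbreviates $p\leq q\not\leq p$. The order is well founded if there is no infinite $<$-descending sequence.

\begin{definition}[$\rca$]
A quasi order is \emph{thin} if any two elements that are incomparable with a common third element are equivalent. For elements of a thin order, we write $p\preceq q$ to express that $q<p$ fails.
\end{definition}

The next lemma is a version of Corollary~3.2 from~\cite{fmps}.

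\begin{lemma}[$\rca$]\label{lem:thin}
Let $Q$ be thin.
\begin{enumerate}[label=(\alph*)]
\item The relation $\preceq$ is a linear quasi order, and $p\not\leq q$ entails $q\preceq p$.
\item For $x\in Q$, the set $K=\{p\in Q\,|\,p\preceq x\preceq p\}$ is a disjoint union $K_0\cup K_1$ such that $p,q\in K$ satisfy $p\leq q$ precisely if they lie in the same part.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), only transitivity needs an argument. Assume that we have $p\preceq q\preceq r$ but $r<p$. Then $q\leq r$ is impossible, as it would give $q<p$. Since $r<q$ fails as well, $q$ and $r$ are incomparable. Likewise, $p\leq q$ would give $r<q$, so that $p$ and $q$ are incomparable. Thinness makes $p$ and $r$ equivalent, against $r<p$.

In (b), each element of $K$ is equivalent to or incomparable with~$x$. Let $K_0$ and $K_1$ collect the elements of these two kinds. Any two elements of $K_1$ are equivalent by thinness, and they are incomparable with the elements of~$K_0$.
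\end{proof}

For barriers, the following is implicit in Section~3 of~\cite{fmps}.

\begin{proposition}[$\rca$]\label{prop:thin-block}
Any thin and well founded quasi order is block-$\bqo$.
\end{proposition}
\begin{proof}
Assume that $f:B\to Q$ is a bad map on a block. Then $s\tl t$ entails $f(t)\preceq f(s)$. By induction along the chains from Lemma~\ref{lem:chains}(a), the same inequality holds for all $t\in B/s$. If each $s\in B$ admitted a $t\in B/s$ with $f(t)<f(s)$, repeated search would produce a descending sequence in~$Q$. So there is an $s$ such that $f$ maps $B/s$ into the set $K=K_0\cup K_1$ that is associated with $x=f(s)$. For $t\in B/s$, define $c(t)$ by $f(t)\in K_{c(t)}$. Since $f$ is bad, this contradicts Lemma~\ref{lem:chains}(b) for the block~$B/s$.
\end{proof}

Let $1\oplus 2$ be the partial order on $\{\star,0,1\}$ in which $0<1$ is the only strict inequality. We need the following result, which combines Corollary~2.11 of~\cite{freund} with Corollary~2.6 of~\cite{fmps}. It is essential for us that both are proved for the definition in terms of barriers.

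\begin{theorem}[$\rca$; \cite{freund,fmps}]\label{thm:cited}
If $1\oplus 2$ is $\bqo$, then arithmetical comprehension holds.
\end{theorem}

This yields the dichotomy that was mentioned in the introduction.

\begin{corollary}[$\rca$]\label{cor:dichotomy}
If $Q$ is $\bqo$, then $Q$ is thin and well founded or arithmetical comprehension holds.
\end{corollary}
\begin{proof}
A descending sequence is a bad map on the barrier of singletons, so $Q$ is well founded. If $Q$ is not thin, there are $p,q,r\in Q$ such that $q\not\leq p$ holds and $r$ is incomparable with both $p$ and~$q$. Define $h:1\oplus 2\to Q$ by $h(\star)=r$, $h(0)=p$ and $h(1)=q$. Then $x\not\leq y$ entails $h(x)\not\leq h(y)$, so that composition with $h$ preserves badness. Hence $1\oplus 2$ is $\bqo$, and the previous theorem applies.
\end{proof}

We can now answer Marcone's question.

\begin{theorem}[$\rca$]\label{thm:main}
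Every $\bqo$ is block-$\bqo$.
\end{theorem}
\begin{proof}
Let $Q$ be $\bqo$. If it is thin and well founded, we invoke Proposition~\ref{prop:thin-block}. Otherwise we have arithmetical comprehension and hence weak K\H{o}nig's lemma. In the presence of the latter, every $\bqo$ is block-$\bqo$ by Theorem~5.12 of~\cite{cms}.
\end{proof}

In particular, the statement holds in the $\omega$-model of computable sets, so that it does not imply weak K\H{o}nig's lemma.

\section{From blocks to barriers}\label{sect:blocks}

The proof of Theorem~\ref{thm:main} does not transform an arbitrary block into a barrier. We now show that the two transformations from the literature are not available in~$\rca$, and that the known bounds on their strength are sharp.

Let us say that a barrier $B'$ \emph{refines} a block $B$ if we have $\bigcup B'\subseteq\bigcup B$ and each element of $B'$ has an initial segment (not necessarily proper) in~$B$. Since $B'$ may have a smaller base, a reversal must code information in a way that survives the passage to any infinite subset. We achieve this with a colouring for which Ramsey's theorem fails.

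\begin{theorem}[$\rca$]\label{thm:wkl}
Weak K\H{o}nig's lemma is equivalent to the statement that every block is refined by a barrier.
\end{theorem}
\begin{proof}
The forward direction is proved in Section~5 of~\cite{cms}. For the converse, assume that $T$ is an infinite binary tree without a path. Then arithmetical comprehension fails. By Theorem~III.7.6 of~\cite{simpson-book}, there is a colouring $c:[\N]^3\to\{0,1\}$ without an infinite homogeneous set. For a set $u=\{u_0<\ldots<u_{4n-1}\}$, define a binary sequence $\sigma(u)$ of length $n$ by
\begin{equation*}
\sigma(u)(i):=c(\{u_{4i+1},u_{4i+2},u_{4i+3}\}).
\end{equation*}
Let $B$ consist of those $u$ for which $\sigma(u)$ lies outside of $T$ while all its proper initial segments lie in~$T$. Any infinite set determines an infinite binary sequence in the same way, and this sequence must leave~$T$. Hence $B$ is a block with base~$\N$.

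Suppose that a barrier $B'$ with base $V$ refines~$B$. No tail of $V$ is homogeneous for~$c$. By repeated search, we thus find elements $x_0<x_1<\ldots$ of $V$ and triples $a_i^0,a_i^1\subseteq V$ that lie strictly between $x_i$ and $x_{i+1}$ and satisfy $c(a_i^j)=j$. The set $\{x_i\,|\,i\in\N\}$ has an initial segment $s=\{x_0,\ldots,x_{k-1}\}$ in~$B'$. As $T$ is infinite, it contains a sequence $\tau$ of length~$k$. We put
\begin{equation*}
u:=\textstyle\bigcup_{i<k}\big(\{x_i\}\cup a_i^{\tau(i)}\big).
\end{equation*}
In view of $\sigma(u)=\tau\in T$, no initial segment of $u$ lies in~$B$. Let $Y$ consist of $u$ and all larger elements of~$V$. Since $B'(Y)$ has an initial segment in $B$, it must extend~$u$. So $s$ is a proper subset of $B'(Y)$, which is impossible in a barrier.
\end{proof}

The clopen Ramsey theorem asserts that any block $B$ and any $c:B\to\{0,1\}$ admit an infinite $H\subseteq\bigcup B$ such that $c$ is constant on $B|H:=\{s\in B\,|\,s\subseteq H\}$. It is equivalent to $\atr$ over $\rca$ (see Theorem~V.9.7 of~\cite{simpson-book}, and Theorem~2.13 of~\cite{marcone-nw} for the formulation with blocks).

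\begin{theorem}[$\rca$]\label{thm:atr}
Arithmetical transfinite recursion is equivalent to the statement that every block has a subset that is a barrier.
\end{theorem}
\begin{proof}
The forward direction is the classical argument. Colour $s\in B$ according to whether it has a proper subset in~$B$, and let the colour be constant on~$B|H$. An element of $B|H$ with minimal size has no proper subset in~$B$. So the same holds for all elements, which makes $B|H$ a barrier.

For the converse, we derive the clopen Ramsey theorem for $c:B\to\{0,1\}$, where $B$ has base~$\N$. Call an infinite set $X$ a \emph{drop} if we have $c(B(X))=1$ and $c(B(X^-))=0$. Note that $X$ and $X^-$ cannot both be drops. Put
\begin{align*}
m(X)&:=\max\big(B(X)\cup B(X^-)\big),\\
e(X)&:=\begin{cases}
\max\{m(X),m(X^-)\} & \text{if $X$ is a drop},\\
m(X) & \text{otherwise}.
\end{cases}
\end{align*}
The elements of $X$ up to $m(X)$ determine $m(X)$ and decide whether $X$ is a drop. It follows that we have $e(Y)=e(X)$ whenever $X$ and $Y$ agree up to $e(X)\in X$. The sets $X\cap\{0,\ldots,e(X)\}$ thus form a block $C$ with base~$\N$. This block exists in~$\rca$, since $u\in C$ can be decided by computing $e(X)$ for $X=u\cup\{n\,|\,n>\max(u)\}$.

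By assumption there is a barrier $C'\subseteq C$, say with base~$V$. For infinite $X\subseteq V$ we have $C'(X)=C(X)$. If such an $X$ was a drop, we would get
\begin{equation*}
e(X^-)=m(X^-)\leq e(X).
\end{equation*}
This would make $C'(X^-)$ a proper subset of $C'(X)$. So $V$ contains no drop, which means that $c(s)=1$ entails $c(t)=1$ for $s\tl t$ in~$B|V$.

If $c$ has constant value $0$ on $B|V$, we take $H=V$. Otherwise, pick $s\in B|V$ with $c(s)=1$. By Lemma~\ref{lem:chains}(a) for the block $B|V$, we get $c(t)=1$ for all $t\in(B|V)/s$. Hence we can take $H=\{n\in V\,|\,n>\max(s)\}$.
\end{proof}

\section{Power sets}\label{sect:power}

The Hoare and Smyth orders on the subsets of a quasi order $Q$ are given by
\begin{align*}
A\leq^\flat A'\quad&\Leftrightarrow\quad\text{each $x\in A$ admits a $y\in A'$ with $x\leq y$},\\
A\leq^\sharp A'\quad&\Leftrightarrow\quad\text{each $y\in A'$ admits an $x\in A$ with $x\leq y$}.
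\end{align*}
We denote them by $P^\flat(Q)$ and $P^\sharp(Q)$. In second order arithmetic, a map from a barrier $B$ into the power set is given as a family $(A_s)_{s\in B}$ of subsets of~$Q$. With this convention, it is meaningful to say that $P^\flat(Q)$ or $P^\sharp(Q)$ is~$\bqo$. We first recall the known upper bound.

\begin{lemma}[$\aca$; \cite{marcone-old}]\label{lem:power-aca}
If $Q$ is $\bqo$, then so are $P^\flat(Q)$ and $P^\sharp(Q)$.
\end{lemma}
\begin{proof}
Let $(A_s)_{s\in B}$ be bad for $\leq^\flat$. For $s\tl t$, use arithmetical comprehension to choose $g(s,t)\in A_s$ below no element of~$A_t$. In the case of $\leq^\sharp$, choose $g(s,t)\in A_t$ above no element of~$A_s$. Either way, $s\tl t\tl u$ entails $g(s,t)\not\leq g(t,u)$. The sets $s\cup t$ with $s\tl t$ form a block, on which $s\cup t\mapsto g(s,t)$ is well defined and bad. By Theorem~\ref{thm:main}, it follows that $Q$ is not~$\bqo$.
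\end{proof}

For the Smyth order, the dichotomy allows us to remove the comprehension axiom. The point is that we can avoid a choice of witnesses when $Q$ is thin.

\begin{theorem}[$\rca$]\label{thm:smyth}
If $Q$ is $\bqo$, then so is $P^\sharp(Q)$.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:dichotomy} and the previous lemma, we may assume that $Q$ is thin and well founded. Suppose that $(A_s)_{s\in B}$ is bad, which means that we have
\begin{equation}\label{eq:smyth}\tag{$*$}
s\tl t\quad\Rightarrow\quad\text{there is a $y\in A_t$ with $x\not\leq y$ for all $x\in A_s$}.
\end{equation}
In particular, not all $A_s$ are empty. For $s\tl t$ and $x\in A_s$, Lemma~\ref{lem:thin}(a) shows that $A_t$ contains some $y\preceq x$. By $\Sigma^0_1$-induction along a chain, this extends to all $t\in B/s$.

If each pair $(s,x)$ with $x\in A_s$ admitted $t\in B/s$ and $y\in A_t$ with $y<x$, repeated search would yield a descending sequence. We can thus fix $s$ and $x\in A_s$ such that $x\preceq y$ holds for all $t\in B/s$ and $y\in A_t$. Let $K=K_0\cup K_1$ be associated with $x$ as in Lemma~\ref{lem:thin}(b). By the first paragraph, $A_t$ meets $K$ for each $t\in B/s$.

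Now consider $t\tl u$ in $B/s$. Take $y\in A_u$ as provided by~\eqref{eq:smyth}, and pick $p\in A_t\cap K$. From $p\not\leq y$ we get $x\preceq y\preceq p\preceq x$, so that $y\in K_i$ holds for some~$i$. As no element of $A_t$ lies below~$y$, the set $A_t$ is disjoint from $K_i$, whereas $A_u$ meets it.

Each $t\in B/s$ has a $\tl$-successor in $B/s$. Hence $A_t$ meets exactly one of $K_0$ and~$K_1$. The index $c(t)$ of this part can be found by search, so that $c:B/s\to\{0,1\}$ exists in~$\rca$. We have just seen that $t\tl u$ entails $c(t)\neq c(u)$. This contradicts Lemma~\ref{lem:chains}(b).
\end{proof}

For the Hoare order, comprehension is needed even when $Q$ is linear. Our proof uses the familiar order that is built from the true stages of an enumeration (see, e.\,g.,~\cite{marcone-shore}). We add a second coordinate, so that no induction is spent on counting true stages.

\begin{theorem}[$\rca$]\label{thm:hoare}
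The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item arithmetical comprehension holds,
\item if $Q$ is $\bqo$, then so is $P^\flat(Q)$,
\item for any sequence $A_0,A_1,\ldots$ of subsets of a well order, there are $n<n'$ with $A_n\leq^\flat A_{n'}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:power-aca} shows that (i) implies~(ii). Well orders are $\bqo$ by Proposition~\ref{prop:thin-block}, so (ii) implies~(iii). Now assume that (i) fails. By Lemma~III.1.3 of~\cite{simpson-book}, there is an injection $g:\N\to\N$ whose range does not exist. For $n<m$, declare that $m<_g n$ holds if $g(n)$ is least among $g(n),\ldots,g(m)$, and that $n<_g m$ holds otherwise. Given $a<b<c$, we see that $c<_g a$ entails $b<_g a$, and that $c<_g b<_g a$ entails $c<_g a$. So there are no cycles of length three, and $<_g$ is a linear order. Equip
\begin{equation*}
Q:=\{(m,i)\in\N^2\,|\,i\leq m\}
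\end{equation*}
with the lexicographic order that uses $<_g$ in the first and the usual order in the second coordinate.

To see that $Q$ is a well order, call $m$ true if $g(m)<g(k)$ holds for all $k>m$. If this fails for some~$k$, then we have $m<_g m'$ for all $m'\geq k$, so that $(m,i)$ has only finitely many predecessors. The first coordinates in an infinite descending sequence would thus all be true. They would be unbounded, and so would their values under~$g$. For any $x$, we could then search for a true $m$ with $g(m)\geq x$. Now $x$ lies in the range of $g$ precisely if it is among $g(0),\ldots,g(m)$. So the range would exist after all.

To refute (iii), we consider the sets
\begin{equation*}
A_n:=\{(m,m-n)\,|\,m\geq n\}\subseteq Q.
\end{equation*}
Given $n$, the least number principle for $\Sigma^0_1$-formulas yields an $m\geq n$ for which $g(m)$ is minimal. Any other $m'\geq n$ satisfies $m'<_g m$. For $n'>n$, each element $(m',m'-n')$ of $A_{n'}$ is therefore strictly below $(m,m-n)\in A_n$, where the second coordinate decides in the case of $m'=m$. Hence we have $A_n\not\leq^\flat A_{n'}$.
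\end{proof}

\section{Minimal bad arrays}\label{sect:mba}

We consider the minimal bad array lemma in the form that goes back to S.~Simpson~\cite{simpson-bqo}, with the conventions from Section~4 of~\cite{fmps}. A map $f:B\to Q$ on a block with base $V$ induces a function $F:[V]^\omega\to Q$ with $F(X)=f(B(X))$. Such a function is called an array, and it is bad if $f$ is bad.

\begin{definition}[$\rca$]
A \emph{partial ranking} of a quasi order $(Q,\leq)$ is a well founded partial order $\leq'$ on $Q$ such that $p\leq' q$ entails $p\leq q$. For arrays $G:[W]^\omega\to Q$ and $F:[V]^\omega\to Q$, we write $G\leq' F$ if we have $W\subseteq V$ and $G(X)\leq' F(X)$ for all $X\in[W]^\omega$. If all these inequalities are strict, we write $G<'F$. The principle $\mba$ asserts that any partial ranking and any bad array $F_0$ admit a bad array $F\leq' F_0$ such that no $G<'F$ is bad.
\end{definition}

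We will use the following two results.

\begin{theorem}[\cite{fps,fmps}]\label{thm:mba-known}
Over $\atr$, the principle $\mba$ is equivalent to $\Pi^1_2$-comprehension. Over $\rca$, it implies arithmetical comprehension.
\end{theorem}

The first is Theorem~1.3 of~\cite{fps}, and the second is proved in Section~4 of~\cite{fmps}. It remains to get from $\aca$ to $\atr$. For this we adapt Marcone's~\cite{marcone-nw} use of leftmost paths in the analysis of minimal bad sequences. The new difficulty is that we may not use the clopen Ramsey theorem to make an array homogeneous. We avoid it by working with a linear order, in which all bad arrays converge to a path.

\begin{theorem}[$\aca$]\label{thm:mba}
The principle $\mba$ implies $\Pi^1_1$-comprehension, even when it is restricted to linear orders~$Q$.
\end{theorem}
\begin{proof}
By Theorem~6.5 of~\cite{marcone-nw}, it suffices to show that any tree $T\subseteq\N^{<\omega}$ with an infinite path has a leftmost one. We write $\sigma[n]$ for the initial segment of length $n$ of a sequence~$\sigma$. Let $Q$ be $T$ with the Kleene-Brouwer order, in which $\sigma<_\kb\tau$ holds if $\sigma$ properly extends $\tau$ or is smaller at the first place where they differ. Put
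\begin{equation*}
\sigma\leq'\tau\quad:\Leftrightarrow\quad\text{$\sigma$ and $\tau$ have the same length and $\sigma\leq_\lex\tau$}.
\end{equation*}
By arithmetical induction on~$n$, any nonempty subset of $\N^n$ has a lexicographically least element. So $\leq'$ is a partial ranking of~$Q$.

Each path $h$ of $T$ gives rise to a bad array $F_h$ with $F_h(X)=h[\min(X)]$. Apply $\mba$ to one of these arrays. The resulting array $F$ is induced by a bad map $f:B\to T$ on a block with some base~$V$. By the definition of~$\leq'$, the sequence $f(s)$ has length $\min(s)$.

As $Q$ is linear, $s\tl t$ entails $f(t)<_\kb f(s)$. Lemma~\ref{lem:chains}(a) extends this inequality to all $t\in B/s$. For such $t$, the sequence $f(t)$ is longer than $f(s)$, and we obtain
\begin{equation}\label{eq:lex}\tag{$**$}
f(t)[n]\leq_\lex f(s)[n]\quad\text{for all }n\leq\min(s).
\end{equation}
Use arithmetical comprehension to define
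\begin{equation*}
g_n:=\text{the $\leq_\lex$-least element of }\{f(t)[n]\,|\,t\in B\text{ and }\min(t)\geq n\}.
\end{equation*}
We claim that $n<m$ entails $g_m[n]=g_n$. First, $g_m$ has the form $f(t)[m]$ with $\min(t)\geq m$, which gives $g_n\leq_\lex g_m[n]$. Conversely, pick $s\in B$ with $\min(s)\geq n$ and $f(s)[n]=g_n$, and then $t\in B/s$ with $\min(t)\geq m$. From $g_m\leq_\lex f(t)[m]$ and~\eqref{eq:lex} we get
\begin{equation*}
g_m[n]\leq_\lex f(t)[n]\leq_\lex f(s)[n]=g_n.
\end{equation*}
So the sequences $g_n\in T$ are the initial segments of a path~$g$.

If $g$ is not leftmost, there are a path $h$ and a number $n$ with $h[n]<_\lex g_n$. Put $W=\{m\in V\,|\,m\geq n\}$. For $X\in[W]^\omega$, the sequences $F_h(X)$ and $F(X)$ have the same length and satisfy
\begin{equation*}
F_h(X)[n]=h[n]<_\lex g_n\leq_\lex F(X)[n].
\end{equation*}
The restriction of $F_h$ to $[W]^\omega$ is thus a bad array $G<'F$, against the choice of~$F$.
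\end{proof}

This allows us to lower the base theory in the result of Freund, Pakhomov and Sold\`a.

\begin{corollary}[$\rca$]\label{cor:mba}
The principle $\mba$ is equivalent to $\Pi^1_2$-comprehension.
\end{corollary}
\begin{proof}
Assume $\mba$. The second part of Theorem~\ref{thm:mba-known} yields arithmetical comprehension, and Theorem~\ref{thm:mba} then yields $\Pi^1_1$-comprehension. The latter implies arithmetical transfinite recursion, as does $\Pi^1_2$-comprehension (see~\cite{simpson-book}). Both sides of the claimed equivalence thus secure the base theory $\atr$, over which it holds by the first part of Theorem~\ref{thm:mba-known}.
\end{proof}

\end{document}
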